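\documentclass[10pt, reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm, mathptmx}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inter}{interior}

\title[A short proof of the functional LIL at time zero]
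{A short proof of the functional Law of the Iterated Logarithm for weakly hypoelliptic diffusions at time zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carfagnini, F\"oldes and Herzog proved a functional law of the iterated logarithm (LIL) at time zero for rescaled stochastic differential equations with degenerate noise. Their proof rests on a Freidlin--Wentzell large deviation principle, on a quasi-continuity estimate for the It\^o map, and on Strassen's law for Brownian motion. We give a short, self-contained proof that assumes none of these. The maximal inequality for exponential martingales shows that, almost surely along geometric sequences, the pair formed by the noise and the solution is relatively compact and all of its limit points solve the limiting control equation. The LIL follows from this fact and from a Borel--Cantelli argument for the noise alone.
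\end{abstract}

\maketitle

\section{Introduction}

For a standard, real-valued Brownian motion $W$, the law of the iterated logarithm (LIL) at time zero states that
\begin{align*}
\limsup_{\epsilon\to 0^+}\frac{\pm W_\epsilon}{\sqrt{\epsilon\, r(\epsilon)}}=\sqrt2\quad\text{a.s.},\qquad\text{where } r(\epsilon):=\log\log\epsilon^{-1}.
\end{align*}
Its functional form goes back to Strassen~\cite{Str}; for time zero, see Mueller~\cite{Mue} and Gantert~\cite{Gan}. It says that, almost surely, the uniform limit points of the paths $t\mapsto W_{\epsilon t}/\sqrt{\epsilon r(\epsilon)}$, $t\in[0,1]$, are exactly the functions $f$ with $f_0=0$ and $\frac12\int_0^1|\dot f_s|^2\,ds\le1$.

A diffusion with degenerate noise moves on different scales in different directions. After speeding up time and dividing each coordinate by its own scale, one typically arrives at a stochastic differential equation (SDE)
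\begin{align}
\label{eqn:intro}
dy^\epsilon_t=b_\epsilon(y^\epsilon_t)\,dt+\sigma_\epsilon(y^\epsilon_t)\,dw^\epsilon_t,\qquad w^\epsilon_t=\frac{B_{\epsilon t}}{\sqrt{\epsilon r(\epsilon)}},
\end{align}
where $B$ is the driving Brownian motion and $b_\epsilon\to b$, $\sigma_\epsilon\to\sigma$. The functional LIL asserts that the limit points of $y^\epsilon$ are the solutions of $\dot g=b(g)+\sigma(g)\dot f$ with $\frac12\int|\dot f|^2\le1$. Theorems of this kind are due to Baldi~\cite{Bal} at time infinity and to Caramellino~\cite{Car} at time zero. Carfagnini, F\"oldes and Herzog~\cite[Theorem~2.6]{CFH} proved a version that allows explosion and is general enough for \emph{weakly hypoelliptic} diffusions, in which the noise reaches some directions only through the drift. Our goal is a short proof of their theorem.

The difficulty is that $y^\epsilon$ is not, in general, a continuous function of $w^\epsilon$. The proof in~\cite{CFH} follows Baldi's scheme, which also appears in~\cite{DST, Fat}. A Freidlin--Wentzell large deviation principle excludes unwanted limit points. The quasi-continuity estimate of Azencott~\cite{Az}, as extended in~\cite{BCM}, then transfers Strassen's law from $w^\epsilon$ to $y^\epsilon$. That estimate is proved by time discretization and a Girsanov transformation, and it underlies the large deviation principle as well. Other routes need machinery of their own. Large deviations for~\eqref{eqn:intro} can be derived from maxingale problems~\cite{Puh} or from the Bou\'e--Dupuis variational formula~\cite{CF}. Continuity can be restored by lifting the noise to a rough path~\cite{FV} (see also~\cite{Par}), but this requires more than Lipschitz coefficients.

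In this paper, we argue directly with sample paths. We test the martingale part of~\eqref{eqn:intro} against countably many step functions and apply the exponential martingale inequality. The integral of a step function is a finite sum of increments, so the resulting almost sure bounds pass to uniform limits, even along random subsequences. They give compactness by the Arzel\`a--Ascoli theorem, and a control by the Riesz representation theorem. The main point is to do this for the \emph{pair} $(w^\epsilon,y^\epsilon)$. The control is then forced to be the limit of $w^\epsilon$, so one argument replaces both the large deviation principle and the quasi-continuity estimate.

The ingredients are classical. Exponential martingales give the upper half of the scalar LIL in McKean~\cite{McK}. Locating limit points by countably many linear functionals is standard for the LIL in Banach spaces~\cite{Kue}, and recovering a control by duality is standard in large deviations~\cite{DG}. Closest in spirit are the arguments of Puhalskii~\cite{Puh} and of Chiarini and Fischer~\cite{CF}, which prove compactness, identify the limit points and invoke uniqueness, all at the level of laws. Lemma~\ref{lem:bm} below is half of Strassen's law, and we include the usual kind of proof for completeness. Our contribution is the pathwise argument in Lemma~\ref{lem:mart} and Proposition~\ref{prop:pair}.

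Section~\ref{sec:setup} fixes notation and states the theorem, and Section~\ref{sec:examples} gives two examples. The proof occupies Section~\ref{sec:mart}, which contains the two lemmas, and Section~\ref{sec:proof}, which applies them to the SDE.

\section{Setting, Notation and the Main Result}
\label{sec:setup}

We adopt the setting of~\cite{CFH}. The conventions that we make explicit are listed in Remark~\ref{rem:compare}.

\subsection{The rescaled equations}
Fix $d,k\in\N$, an open set $U^*\subset\RR^d$, a point $x\in U^*$ and $\epsilon_*\in(0,e^{-1})$. For each $\epsilon\in(0,\epsilon_*]$, let $B^\epsilon$ be a standard $k$-dimensional Brownian motion on $(\Omega,\mathcal F,\PP)$, and let $y^\epsilon$ solve the It\^o equation
\begin{align}
\label{eqn:sde}
dy^\epsilon_t=b_\epsilon(y^\epsilon_t)\,dt+\frac{1}{\sqrt{r(\epsilon)}}\,\sigma_\epsilon(y^\epsilon_t)\,dB^\epsilon_t,\qquad y^\epsilon_0=x,
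\end{align}
until it leaves $U^*$. From then on, $y^\epsilon$ sits at a death state $\Delta$. When~\eqref{eqn:sde} comes from rescaling one diffusion driven by a Brownian motion $B$, we have
\begin{align}
\label{eqn:coupling}
B^\epsilon_t=\epsilon^{-1/2}B_{\epsilon t}.
\end{align}

\begin{Assumption}
\label{assump:1}
The maps $b_\epsilon,b:U^*\to\RR^d$ and $\sigma_\epsilon,\sigma:U^*\to\RR^{d\times k}$ are locally Lipschitz. As $\epsilon\to0$, $b_\epsilon\to b$ and $\sigma_\epsilon\to\sigma$ uniformly on compact subsets of $U^*$.
\end{Assumption}

\subsection{Explosive trajectories}
Regard $U^*\cup\{\Delta\}$ as the one-point compactification of $U^*$. For $t\in(0,1]$, let $\EE_x([0,t];U^*)$ be the set of continuous paths $g:[0,t]\to U^*\cup\{\Delta\}$ that start at $x$ and are absorbed at $\Delta$. For $s\le t$, put
\begin{align*}
d_s(g,h)=\sup_{v\le s}|g_v-h_v|\quad\text{if } g_s,h_s\neq\Delta,\qquad d_s(g,h)=\infty\quad\text{otherwise},
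\end{align*}
and $d_s(g,A)=\inf_{h\in A}d_s(g,h)$. The function $d_s$ obeys the triangle inequality. We write $g_n\to g$ if $d_s(g_n,g)\to0$ whenever $g_s\ne\Delta$, and we call a set closed if it contains the limits of its convergent sequences.

This topology is Hausdorff. Indeed, by continuity, two distinct paths differ at some time $s$ at which both lie in $U^*$, and $\{g: g_s\in O\}$ is open for every open $O\subset U^*$.

\subsection{Statement of the main result}
For $f\in H^1([0,1];\RR^k)$, let $S_x(f)\in\EE_x([0,1];U^*)$ be the unique maximal solution of
\begin{align}
\label{eqn:ode}
\dot g_t=b(g_t)+\sigma(g_t)\dot f_t,\qquad g_0=x.
\end{align}
Define
\begin{align*}
\lambda(g)=\inf\Big\{\tfrac12\textstyle\int_0^1|\dot f_s|^2\,ds\,:\,S_x(f)=g\Big\},\qquad \K_x=\{g\,:\,\lambda(g)\le1\}.
\end{align*}
Fix a compact set $L\subset U^*$ with $x\in\inter(L)$. By the Cauchy--Schwarz inequality, there is a constant $C_L$ such that every $g\in\K_x$ satisfies
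\begin{align}
\label{eqn:holder}
|g_t-g_s|\le C_L|t-s|^{1/2}
\end{align}
until it leaves $L$. Hence there are times $t_*\in(0,1]$ for which
\begin{align}
\label{eqn:tstar}
g([0,t_*])\subset\inter(L)\qquad\text{for all } g\in\K_x.
\end{align}
We fix any such $t_*$ and write $\K_x(t_*)$ for the set of restrictions to $[0,t_*]$ of the paths in $\K_x$.

If $\lambda(g)<\infty$, the infimum defining it is attained. Indeed, the admissible $\dot f$ are the solutions of $\sigma(g)\dot f=\dot g-b(g)$ a.e.\ before explosion, and they form a closed affine subspace of $L^2$. Therefore, viewing $S_x$ as a map between paths on $[0,t_*]$,
\begin{align}
\label{eqn:K}
\K_x(t_*)=S_x(\HH),\qquad \HH:=\Big\{f\in H^1([0,t_*];\RR^k)\,:\,f_0=0,\ \tfrac12\textstyle\int_0^{t_*}|\dot f_s|^2\,ds\le1\Big\}.
\end{align}

The second assumption controls $y^\epsilon$ between the terms of a geometric sequence.

\begin{Assumption}
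\label{assump:2}~
\begin{itemize}
\item[(i)] For each $\delta>0$ there is $c\in(0,1)$ such that, almost surely, $d_{t_*}(y^{c^j},y^\epsilon)<\delta$ for all large $j$ and all $\epsilon\in[c^{j+1},c^j]$.
\item[(ii)] Almost surely, $\epsilon\mapsto y^\epsilon$ is continuous from $(0,\epsilon_*]$ to $\EE_x([0,t_*];U^*)$.
\end{itemize}
\end{Assumption}

\begin{Theorem}[Carfagnini, F\"oldes and Herzog]
\label{thm:main}
Under Assumptions~\ref{assump:1} and~\ref{assump:2}, the following hold outside a single $\PP$-null set.
\begin{itemize}
\item[(i)] The family $\Y=\{y^\epsilon\}_{\epsilon\in(0,\epsilon_*]}$ has compact closure in $\EE_x([0,t_*];U^*)$.
\item[(ii)] $\lim_{\epsilon\to0}d_{t_*}(y^\epsilon,\K_x(t_*))=0$.
\item[(iii)] With $B^\epsilon$ as in~\eqref{eqn:coupling}, each $h\in\K_x(t_*)$ satisfies $d_{t_*}(y^{\epsilon_n},h)\to0$ along some random sequence $\epsilon_n\downarrow0$.
\end{itemize}
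Part \emph{(iii)} does not require Assumption~\ref{assump:2}.
\end{Theorem}

\begin{Remark}
\label{rem:compare}
Assumption~\ref{assump:2}(i) is implied by its counterpart in~\cite{CFH}. The wording of~\cite[Theorem~2.6]{CFH} differs from ours in three further respects.
\begin{itemize}
\item[(a)] Relation~\eqref{eqn:coupling} is implicit there. It enters when Strassen's law is applied to $B^\epsilon$ in~\cite[Proposition~5.2]{CFH}. Example~\ref{ex:coupling} shows that (iii) is false if it is simply dropped.
\item[(b)] Part (i) is stated there in the space of explosive paths with arbitrary starting point. That space contains the constant path $\Delta$, which is a limit of every sequence, so all of its subsets are relatively compact. The statement in $\EE_x$ is the stronger one.
\item[(c)] Assumption~\ref{assump:2}(ii) is written there on $(0,\epsilon_*)$. Without the endpoint, our proof gives (ii) and (iii) unchanged, and it gives (i) in $\EE_x$ for $\{y^\epsilon\}_{\epsilon\le\epsilon'}$, for every $\epsilon'<\epsilon_*$.
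\end{itemize}
\end{Remark}

\section{Law of the Iterated Logarithm Examples}
\label{sec:examples}

The first example shows how the theorem is used, and the second explains the role of~\eqref{eqn:coupling}. Neither is needed for the proof. Nonlinear examples and an application to regular boundary points are given in~\cite{CFH}.

\begin{Example}[Iterated Kolmogorov]
Let $k=1$, $dx_i=x_{i+1}\,dt$ for $i<d$, and $dx_d=dB$, started at the origin. Put $\psi_i(\epsilon)=\sqrt{\epsilon^{2(d-i)+1}r(\epsilon)}$ and $y_i^\epsilon(t)=x_i(\epsilon t)/\psi_i(\epsilon)$. Then~\eqref{eqn:sde} and~\eqref{eqn:coupling} hold on $U^*=\RR^d$ with $b_\epsilon(y)=(y_2,\dots,y_d,0)$ and $\sigma_\epsilon=e_d$. We may take $t_*=1$ and let $L$ be a large ball. Assumptions~\ref{assump:1} and~\ref{assump:2}(ii) are clear. For $\epsilon\in[c^{j+1},c^j]$,
\begin{align*}
y_i^\epsilon(t)=\frac{\psi_i(c^j)}{\psi_i(\epsilon)}\,y_i^{c^j}\Big(\frac{\epsilon}{c^j}\,t\Big),
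\end{align*}
and both ratios are close to $1$ when $c$ is close to $1$ and $j$ is large. By Proposition~\ref{prop:pair} below, $y^{c^j}$ approaches the bounded, equicontinuous set $\K_0$. Hence Assumption~\ref{assump:2}(i) holds too.

The first coordinate of $S_0(f)$ at time $1$ is $\int_0^1\frac{(1-s)^{d-1}}{(d-1)!}\dot f_s\,ds$. Theorem~\ref{thm:main} and the Cauchy--Schwarz inequality thus recover the LIL of Lachal~\cite{Lac}, treated in~\cite[Example~3.1]{CFH}:
\begin{align*}
\limsup_{\epsilon\to0}\frac{\pm x_1(\epsilon)}{\sqrt{\epsilon^{2d-1}r(\epsilon)}}=\frac{\sqrt2}{(d-1)!\,\sqrt{2d-1}}\quad\text{a.s.}
\end{align*}
\end{Example}

\begin{Example}
\label{ex:coupling}
Take $d=k=1$, $U^*=\RR$, $x=0$, $b_\epsilon=0$, $\sigma_\epsilon=1$, $L=[-2,2]$ and $t_*=1$. In place of~\eqref{eqn:coupling}, let $B^\epsilon=B$ for all $\epsilon$. Then $y^\epsilon=B/\sqrt{r(\epsilon)}\to0$ uniformly on $[0,1]$, and both assumptions hold. The path $h_t=t$ lies in $\K_0$ but is not a limit point.
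\end{Example}

\section{Exponential Martingales}
\label{sec:mart}

From now on $T=t_*\le1$, all paths are restricted to $[0,T]$, and $\|\cdot\|$ is the supremum norm on $[0,T]$. Besides the Borel--Cantelli lemmas, we use two textbook facts~\cite{RY}. First, if $N$ is a continuous local martingale with $N_0=0$, then $\exp(N-\frac12\langle N\rangle)$ is a positive supermartingale, so
\begin{align}
\label{eqn:max}
\PP\Big\{\sup_{t\le T}\big(N_t-\tfrac12\langle N\rangle_t\big)\ge a\Big\}\le e^{-a},\qquad a>0.
\end{align}
Second, if $W$ is a standard Brownian motion in $\RR^k$, $h\in H^1([0,T];\RR^k)$ with $h_0=0$, and $A$ is a Borel set of paths, then the Cameron--Martin formula gives
\begin{align}
\label{eqn:CM}
\PP\{W-h\in A\}=e^{-\frac12\int_0^T|\dot h_s|^2ds}\;\E\Big[e^{-\int_0^T\dot h_s\cdot dW_s}\,\one_{\{W\in A\}}\Big].
\end{align}

Call a deterministic sequence $(\epsilon_j)_{j\ge j_0}$ in $(0,\epsilon_*]$ \emph{sparse} if $\epsilon_j\le c^j$ for some $c\in(0,1)$ and all large $j$. We will only use $\epsilon_j=c^j$ and $\epsilon_j=1/j!$. Given a sparse sequence, write
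\begin{align*}
r_j=r(\epsilon_j),\qquad w^j=B^{\epsilon_j}/\sqrt{r_j}.
\end{align*}
Since $e^{-r_j}=1/\log\epsilon_j^{-1}=O(1/j)$, we have
\begin{align}
\label{eqn:sum}
\sum_j e^{-ar_j}<\infty\qquad\text{for every } a>1.
\end{align}

\begin{Lemma}
\label{lem:mart}
Let $(\epsilon_j)$ be sparse. For each $j$, let $H^j$ be an $m\times k$ matrix-valued process, progressively measurable for the augmented filtration of $B^{\epsilon_j}$. Assume that the operator norms of all $H^j_s$ are bounded by one constant $C$, and set $M^j_t=\int_0^tH^j_s\,dw^j_s$. Then the following hold outside a single null set.
\begin{itemize}
\item[(i)] The sequence $(M^j)$ is equicontinuous.
\item[(ii)] If, along any subsequence, $M^j\to M$ uniformly and $H^j\to H$ in $L^2([0,T])$, then there is $u\in L^2([0,T];\RR^k)$ such that
\begin{align*}
\tfrac12\int_0^T|u_s|^2\,ds\le1\qquad\text{and}\qquad M_t=\int_0^tH_su_s\,ds,\quad t\in[0,T].
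\end{align*}
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\D$ be the vector space of step functions $\varphi:[0,T]\to\RR^m$ spanned by the functions $v\one_{(s,t]}$, where $v\in\RR^m$ and $s,t$ are rational multiples of $T$. For $\varphi\in\D$, put
\begin{align*}
X^j_t(\varphi)=\int_0^t\varphi_s\cdot dM^j_s-\frac12\int_0^t|(H^j_s)^\top\varphi_s|^2\,ds.
\end{align*}
The martingale $N=r_j\int\varphi\cdot dM^j$ satisfies $N-\frac12\langle N\rangle=r_jX^j(\varphi)$. Thus $\PP\{\sup_tX^j_t(\varphi)\ge a\}\le e^{-ar_j}$ by~\eqref{eqn:max}. By~\eqref{eqn:sum} and the Borel--Cantelli lemma, almost surely,
\begin{align}
\label{eqn:key}
\limsup_{j\to\infty}\ \sup_{t\le T}X^j_t(\varphi)\le1
\end{align}
for each of the countably many $\varphi\in\D$ with rational values. Fix an outcome with this property. The rest of the proof is deterministic.

To prove (i), fix $n\in\N$ and divide $[0,T]$ into $n^2$ equal intervals. Apply~\eqref{eqn:key} to the finitely many functions $\varphi=\pm ne_i\one_{(s,s']}$, where $[s,s']$ is one of these intervals and $1\le i\le m$. Each has $\int|(H^j)^\top\varphi|^2\le C^2$. Hence, for all large $j$, all $i$ and all the intervals,
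\begin{align*}
\sup_{t\in[s,s']}|e_i\cdot(M^j_t-M^j_s)|\le\frac{2+C^2}{n}.
\end{align*}
The finitely many remaining $M^j$ are uniformly continuous. As $n$ is arbitrary, (i) follows.

To prove (ii), let $\ell(\varphi)=\int_0^T\varphi\cdot dM$ for $\varphi\in\D$. This is a finite sum of increments of $M$, so it is the limit of $\int_0^T\varphi\cdot dM^j$ along the subsequence. Therefore~\eqref{eqn:key} gives
\begin{align*}
\ell(\varphi)\le1+\tfrac12\|H^\top\varphi\|_{L^2}^2,
\end{align*}
first when $\varphi$ has rational values and then, by continuity in these values, for all $\varphi\in\D$. Replacing $\varphi$ by $\theta\varphi$ and optimizing over $\theta\in\RR$, we obtain
\begin{align*}
|\ell(\varphi)|\le\sqrt2\,\|H^\top\varphi\|_{L^2}.
\end{align*}
So $H^\top\varphi\mapsto\ell(\varphi)$ is a well-defined linear functional of norm at most $\sqrt2$ on a subspace of $L^2([0,T];\RR^k)$. The Riesz representation theorem, applied in the closure of this subspace, provides $u$ with $\|u\|_{L^2}^2\le2$ and $\ell(\varphi)=\int_0^T\varphi_s\cdot H_su_s\,ds$ for all $\varphi\in\D$. Taking $\varphi=e_i\one_{(0,t]}$ gives the formula for $M_t$ when $t/T$ is rational, and continuity gives it for all $t$.
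\end{proof}

The second lemma concerns the noise alone. The symmetrization of~\eqref{eqn:CM} in its proof is usually credited to Borell~\cite{Bor}.

\begin{Lemma}
\label{lem:bm}
Assume~\eqref{eqn:coupling} and let $\epsilon_j=1/j!$. Almost surely, every $f\in\HH$ is the uniform limit of a subsequence of $(w^j)$.
\end{Lemma}

\begin{proof}
The set $\HH$ is separable for $\|\cdot\|$, and the set of limit points of a sequence is closed. It is therefore enough to fix $f\in\HH$ and $\delta>0$ and to show that $\liminf_j\|w^j-f\|\le2\delta$ almost surely.

Let $s_j=T/(j+1)$ and
\begin{align*}
A_j=\Big\{\sup_{s_j\le t\le T}\big|(w^j_t-f_t)-(w^j_{s_j}-f_{s_j})\big|<2\delta\Big\}.
\end{align*}
The event $A_j$ depends only on the increments of $B$ on $[\epsilon_{j+1}T,\epsilon_jT]$, so these events are independent. Apply~\eqref{eqn:CM} with $h=\sqrt{r_j}f$ and with $A$ the centered ball of radius $\delta\sqrt{r_j}$. By the symmetry $W\mapsto-W$, the exponential inside the expectation can be replaced by a hyperbolic cosine, which is at least $1$. Since $\frac12\int|\dot h|^2\le r_j$ and $e^{r_j}=\log j!\le j\log j$, we get for all large $j$
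\begin{align*}
\PP(A_j)\ge\PP\{\|w^j-f\|<\delta\}\ge e^{-r_j}\,\PP\{\|W\|<\delta\sqrt{r_j}\}\ge\frac{1}{2j\log j}.
\end{align*}
By the second Borel--Cantelli lemma, infinitely many $A_j$ occur almost surely. On $A_j$,
\begin{align*}
\|w^j-f\|\le2\delta+\sup_{t\le s_j}|w^j_t-f_t|.
\end{align*}
The last term tends to $0$ almost surely, because $s_j\to0$, $w^j_0=f_0=0$, and $(w^j)$ is equicontinuous by Lemma~\ref{lem:mart}(i) with $H^j=I_k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We first apply Lemma~\ref{lem:mart} to the noise and the solution together.

\begin{Proposition}
\label{prop:pair}
Let Assumption~\ref{assump:1} hold and let $(\epsilon_j)$ be sparse. Almost surely, every subsequence has a further subsequence along which, for some $f\in\HH$,
\begin{align*}
\|w^j-f\|\to0\qquad\text{and}\qquad d_T(y^{\epsilon_j},S_x(f))\to0.
\end{align*}
In particular, $d_T(y^{\epsilon_j},\K_x(t_*))\to0$ almost surely.
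\end{Proposition}

\begin{proof}
Let $\tau_j=T\wedge\inf\{t\,:\,y^{\epsilon_j}_t\notin\inter(L)\}$ and $z^j_t=y^{\epsilon_j}_{t\wedge\tau_j}$, so that $z^j$ takes values in $L$. Define the vector $\beta^j_s$ and the $(k+d)\times k$ matrix $H^j_s$ by
\begin{align*}
\beta^j_s=\one_{\{s<\tau_j\}}\,b_{\epsilon_j}(z^j_s),\qquad
H^j_s=\begin{pmatrix}I_k\\ \one_{\{s<\tau_j\}}\,\sigma_{\epsilon_j}(z^j_s)\end{pmatrix}.
\end{align*}
By Assumption~\ref{assump:1}, both are bounded by a deterministic constant independent of $j$. By~\eqref{eqn:sde},
\begin{align}
\label{eqn:pair}
M^j_t:=\int_0^tH^j_s\,dw^j_s=\Big(w^j_t,\ \ z^j_t-x-\int_0^t\beta^j_s\,ds\Big).
\end{align}
Fix an outcome for which~\eqref{eqn:pair} and the conclusions of Lemma~\ref{lem:mart} hold.

By Lemma~\ref{lem:mart}(i) and the bound on $\beta^j$, the paths $(w^j,z^j)$ are equicontinuous, and they all start at $(0,x)$. By the Arzel\`a--Ascoli theorem, any subsequence has a further subsequence along which $w^j\to f$ and $z^j\to g$ uniformly, and $\tau_j\to\tau\in[0,T]$. Along it, Assumption~\ref{assump:1} gives, for every $s\ne\tau$,
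\begin{align*}
\beta^j_s\to\one_{\{s<\tau\}}\,b(g_s),\qquad
H^j_s\to\begin{pmatrix}I_k\\ \one_{\{s<\tau\}}\,\sigma(g_s)\end{pmatrix}.
\end{align*}
By bounded convergence these limits also hold in $L^2([0,T])$, and so $M^j$ converges uniformly. Lemma~\ref{lem:mart}(ii) now yields a single $u$, with $\frac12\int_0^T|u_s|^2\,ds\le1$, such that
\begin{align*}
f_t=\int_0^tu_s\,ds\qquad\text{and}\qquad g_t=x+\int_0^{t\wedge\tau}\big(b(g_s)+\sigma(g_s)u_s\big)\,ds.
\end{align*}
Thus $f\in\HH$ and, by uniqueness for~\eqref{eqn:ode}, $g=S_x(f)$ on $[0,\tau]$.

It remains to remove the stopping. By~\eqref{eqn:tstar} and~\eqref{eqn:K}, $g_\tau\in\inter(L)$. We have $z^j_{\tau_j}\to g_\tau$, while $z^j_{\tau_j}\in\partial L$ whenever $\tau_j<T$. Hence, for all large $j$ in the subsequence, $\tau_j=T$ and $z^j=y^{\epsilon_j}$. It follows that $\tau=T$ and $d_T(y^{\epsilon_j},S_x(f))\to0$. The last assertion follows from~\eqref{eqn:K}.
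\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (ii). Given $\delta>0$, take $c$ from Assumption~\ref{assump:2}(i). Almost surely, for all large $j$ and all $\epsilon\in[c^{j+1},c^j]$,
\begin{align*}
d_T(y^\epsilon,\K_x(t_*))\le\delta+d_T(y^{c^j},\K_x(t_*)).
\end{align*}
The last term tends to $0$ almost surely by Proposition~\ref{prop:pair}. Letting $\delta=1/n$, $n\in\N$, proves (ii).

For (iii), take $\epsilon_j=1/j!$ and an outcome for which the conclusions of Lemma~\ref{lem:bm} and Proposition~\ref{prop:pair} hold. Let $h\in\K_x(t_*)$, and write $h=S_x(f)$ with $f\in\HH$. The lemma gives a subsequence along which $w^j\to f$. The control that the proposition attaches to this subsequence must then be $f$. So $d_T(y^{\epsilon_j},h)\to0$ along a further subsequence.

Finally, (i) follows from (ii). Let $K$ be the uniform closure of $\K_x(t_*)$. By~\eqref{eqn:holder} and~\eqref{eqn:tstar}, it is a compact subset of $\C([0,T];L)$. Consider a cover of $\Y\cup K$ by open subsets of $\EE_x([0,T];U^*)$. Uniform convergence implies convergence in $\EE_x$, so the traces of these sets on the non-exploding paths are open for $\|\cdot\|$. Hence finitely many of them cover $\{g: d_T(g,K)<\delta\}$ for some $\delta>0$. By (ii), they cover $\{y^\epsilon\}_{\epsilon<\epsilon_0}$ for some $\epsilon_0\in(0,\epsilon_*]$. The set $\{y^\epsilon\}_{\epsilon\in[\epsilon_0,\epsilon_*]}$ is compact by Assumption~\ref{assump:2}(ii), so finitely many more sets cover it. Thus $\Y\cup K$ is compact. As the space is Hausdorff, $\Y$ has compact closure.
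\end{proof}

\begin{Remark}
The sufficient conditions for Assumption~\ref{assump:2} in~\cite[Lemma~2.9 and Corollary~2.10]{CFH} use large deviation estimates only through~\cite[Proposition~5.1(i)]{CFH}. That statement is the last assertion of Proposition~\ref{prop:pair} for $\epsilon_j=c^j$. So these criteria no longer depend on large deviations either.
\end{Remark}

\end{document}
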